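\documentclass[11pt,a4paper,fleqn]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\begin{center}
{\Large{\bf Short proofs of Wasserstein bounds for asymmetric $\alpha$-stable\\
distributions, with sharper rates in the stable CLT}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

{\small \noindent {\bf Abstract:}
Chen, Nourdin and Xu bounded the Wasserstein distance to an $\alpha$-stable law, $1<\alpha<2$, by means of a Stein operator, and deduced rates in the stable central limit theorem. We give short and self-contained proofs of both theorems. Test functions are taken to be trigonometric polynomials, for which the stable heat equation is solved explicitly. The Stein bound then follows from the chain rule, and the rates from one telescoping sum. The second argument needs no Stein equation and treats all regimes at once. It also improves the rate for slowly decaying tail remainders, removes a monotonicity assumption, and applies without change to an example outside the domain of normal attraction.}

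\bigskip

\section{Motivation and main results}

A centered and rescaled sum of independent variables with tails of order $|x|^{-\alpha}$, $1<\alpha<2$, is close in law to an $\alpha$-stable variable. The size of the error in the Kolmogorov distance is a classical subject, see \cite{hall,CW}. For the Wasserstein distance
\[
d_W(X,Y)=\sup\big\{|\E[h(X)]-\E[h(Y)]|:\ h:\R\to\R \text{ is $1$-Lipschitz}\big\},
\]
Xu \cite{xu} developed Stein's method in the symmetric case, and Chen, Nourdin and Xu \cite{CNX} treated all skewness parameters; see also \cite{AH,JLL}. Our purpose is to obtain the results of \cite{CNX} by a much shorter route. Throughout, $\alpha\in(1,2)$ and $\beta\in[-1,1]$ are fixed.

\begin{defi}
\begin{enumerate}
\item[1)] The letter $Z$ stands for a variable with the stable law $S_\alpha(1,\beta)$, that is,
\[
\E[e^{i\lambda Z}]=e^{-\psi(\lambda)},\qquad
\psi(\lambda)=|\lambda|^\alpha\big(1-i\beta\sgn(\lambda)\tan\tfrac{\pi\alpha}{2}\big).
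\]
\item[2)] For $g\in C^2(\R)$ with $g'$ and $g''$ bounded, the operator $\LL=\LL^{\alpha,\beta}$ is given by
\[
\LL g(x)=\int_\R\big(g(x+v)-g(x)-vg'(x)\big)\,\nu(dv),\qquad
\nu(dv)=d_\alpha\,\frac{1+\beta\sgn v}{2|v|^{1+\alpha}}\,dv,
\]
where $1/d_\alpha=\int_0^\infty(1-\cos y)\,y^{-1-\alpha}dy$.
\end{enumerate}
\end{defi}

Recall that $\E|Z|<\infty$ (see \cite{sato}). By Fourier inversion, $Z$ has a smooth density $p$ vanishing at $\pm\infty$. We put $\kappa=\int_\R|p'(z)|dz$. The first statement is \cite[Theorem 1.2]{CNX}, with the same constants.

\begin{theorem}\label{thm1}
The number $\eta_{\alpha,\beta}=\kappa\,{\rm Beta}(\frac2\alpha,1-\frac1\alpha)$ is finite, and every integrable random variable $X$ satisfies
\[
d_W(X,Z)\leq\sup_{\substack{\|\phi'\|_\infty\leq\alpha\\ \|\phi''\|_\infty\leq\eta_{\alpha,\beta}}}
\Big|\E[\LL\phi(X)]-\frac1\alpha\E[X\phi'(X)]\Big|.
\]
\end{theorem}

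We turn to the stable central limit theorem, for the following class of summands.

\begin{defi}
A variable $X$ belongs to the domain of normal attraction $\mathcal D_\alpha$ when
\begin{equation}\label{px}
\PP(X>x)=(1+\beta)\frac{A+\epsilon(x)}{x^\alpha}\ \ (x>0),\qquad
\PP(X\leq x)=(1-\beta)\frac{A+\epsilon(x)}{|x|^\alpha}\ \ (x<0),
\end{equation}
for some $A>0$ and some bounded measurable function $\epsilon$ tending to $0$ at $\pm\infty$.
\end{defi}

The decay of $\epsilon$ is measured by two constants $K>0$ and $\gamma\geq0$ such that
\begin{equation}\label{bound}
|\epsilon(x)|\leq K|x|^{-\gamma},\qquad x\neq0 .
\end{equation}
The value $\gamma=0$ is always allowed.

\begin{theorem}\label{thm2}
Let $X_1,X_2,\ldots$ be i.i.d.\ and satisfy \eqref{px} and \eqref{bound}. Put
\[
\sigma=(2A\alpha/d_\alpha)^{1/\alpha},\qquad b_n=\sigma n^{1/\alpha},\qquad
S_n=\frac{X_1+\ldots+X_n-n\E[X_1]}{b_n}.
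\]
There is an explicit constant $c=c(\alpha,\beta,\gamma,A,K)$ such that, for all $n\geq1$,
\begin{equation}\label{rate1}
d_W(S_n,Z)\leq c\left(n^{1-\frac2\alpha}\int_{-b_n}^{b_n}\frac{|\epsilon(x)|}{|x|^{\alpha-1}}dx+\sup_{|x|\geq b_n}|\epsilon(x)|\right),
\end{equation}
and, for all $n\geq2$,
\begin{equation}\label{rate2}
d_W(S_n,Z)\leq c\begin{cases}
n^{1-\frac2\alpha},&\gamma>2-\alpha,\\
n^{1-\frac2\alpha}\log n,&\gamma=2-\alpha,\\
n^{-\frac\gamma\alpha},&0<\gamma<2-\alpha.
\end{cases}
\end{equation}
\end{theorem}

This contains the four cases of \cite[Theorem 1.4]{CNX}. The two cases with $\gamma\geq2-\alpha$ are identical. For $0<\gamma<2-\alpha$ the rate in \cite{CNX} is $n^{-\frac\gamma\alpha\cdot\frac{\alpha-1}{1-\gamma}}$, which is slower than ours because $\alpha-1<1-\gamma$. For $\gamma=0$ the bound in \cite{CNX} is \eqref{rate1} with the supremum raised to the power $\alpha-1$, and it follows from $\sup|\epsilon|\leq K^{2-\alpha}(\sup|\epsilon|)^{\alpha-1}$. Moreover, \eqref{rate1} gives the estimate of \cite[Theorem 1.6]{CNX} without the assumption that $\epsilon(x)/|x|^\alpha$ is ultimately monotone. The role of $A$ and $K$ in the constant is discussed in Remark \ref{rem}.

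Theorem \ref{thm2} comes from a single inequality, valid for all integrable summands. Define the \emph{signed tail} of a measure $m$ on $\R$ by
\[
T_m(u)=m\big((u,\infty)\big)\ \ (u>0),\qquad T_m(u)=-m\big((-\infty,u]\big)\ \ (u<0).
\]
We write $T_V$ for the signed tail of the law of a variable $V$, and $T$ for that of $\nu$:
\[
T(u)=\frac{d_\alpha}{2\alpha}\,\frac{\beta+\sgn u}{|u|^\alpha}.
\]

\begin{theorem}\label{thm3}
Let $V,V_1,V_2,\ldots$ be i.i.d.\ and integrable, with mean $\mu$. For all $n\geq1$,
\[
d_W\Big(n^{-\frac1\alpha}\sum_{i=1}^n(V_i-\mu),Z\Big)
\leq C\,n^{1-\frac2\alpha}\Big(1+\mu^2+\int_\R\min\big(|u|,n^{\frac1\alpha}\big)\,|T_V(u)-T(u)|\,du\Big),
\]
where $C$ is explicit and depends only on $\alpha$ and $\beta$.
\end{theorem}

Let us explain where the proofs become shorter. In \cite{CNX}, the rates are deduced from Theorem \ref{thm1} by a leave-one-out argument. This requires integrating $x\mapsto x(\phi'(y+ax)-\phi'(y))$, which need not be Lipschitz, against the law of a summand. That step is handled with an auxiliary Pareto variable, a truncation level tuned to $\gamma$, and a second lemma for the monotone case. We avoid it by exchanging the summands for stable ones. The $k$ stable summands already inserted smooth the test function, with second derivative at most $\kappa k^{-1/\alpha}$. Since $\alpha>1$, these bounds add up to $O(n^{1-1/\alpha})$. The $n$ exchanges thus merge into one comparison, for one Lipschitz function.

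The ingredients have a history. Exchanging summands is due to Lindeberg \cite{lind}, and smoothing by the exchanged summands goes back to Bergstr\"om \cite{berg}. The closest works are \cite{CX} and \cite{CSX}. Chen and Xu \cite{CX} combine Lindeberg's method with the forward equation, as we do. They reach a bound of the form \eqref{rate1} for test functions with three bounded derivatives, using a Taylor-like expansion similar to that of \cite{CNX}. Chen, Shao and Xu \cite{CSX} use the same telescoping sum with semigroup smoothing to get Wasserstein bounds, in particular for a Pareto discretization of the rotationally symmetric stable Ornstein--Uhlenbeck process. See also \cite{LXY} for total variation. The integral in Theorem \ref{thm3} is a truncated difference pseudomoment in the spirit of Zolotarev \cite{zolo}, taken relative to $\nu$ instead of the law of $Z$. Finally, the function $\phi$ in our proof of Theorem \ref{thm1} is the one used in \cite{xu,CNX,CNXY}, which comes from Barbour's generator method \cite{barbour}. For that theorem, only the verification is simplified. No result of these papers is used below.

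We end with three examples.

\medskip
{\it \underline{Example 1}: Pareto}. When the tails of $X_1$ are exact powers for large $|x|$, the function $\epsilon$ can be taken with compact support, and $d_W(S_n,Z)=O(n^{1-2/\alpha})$.

\medskip
{\it \underline{Example 2}: an oscillating remainder}. Let $0<\gamma<2-\alpha$ and let $X_1$ be symmetric, with $\PP(|X_1|>x)=x^{-\alpha}(1+\frac13x^{-\gamma}\sin\log x)$ for $x\geq1$. The monotonicity assumption of \cite{CNX} fails, and \eqref{rate2} still gives $O(n^{-\gamma/\alpha})$.

\medskip
{\it \underline{Example 3}: a logarithmic factor} (\cite[Example 5]{CNX}). Let $\beta=0$ and let $X_1$ have density $\frac{\alpha^2e^\alpha}{2(1+\alpha)}\frac{\log|x|}{|x|^{\alpha+1}}$ on $\{|x|\geq e\}$, so that $X_1\notin\mathcal D_\alpha$. Put $\sigma^\alpha=\frac{\alpha^2e^\alpha}{(1+\alpha)d_\alpha}$ and, for large $n$, let $a_n$ be the larger solution of $a_n^\alpha=n\log a_n$. Theorem \ref{thm3} yields
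\begin{equation}\label{ex}
d_W\Big(\frac{X_1+\ldots+X_n}{\sigma a_n},Z\Big)=O\Big(\frac1{\log n}\Big).
\end{equation}

\medskip
Section 2 collects the facts needed about $\LL$ and the test functions, and proves Theorem \ref{thm1}. Section 3, which does not use Theorem \ref{thm1}, proves Theorems \ref{thm3} and \ref{thm2}. Section 4 verifies \eqref{ex}.

\section{Proof of Theorem \ref{thm1}}

\subsection{About the operator $\LL$}

Let $g\in C^2(\R)$ have bounded first and second derivatives, and let $m$ be a measure with $\int\min(|v|,v^2)\,m(dv)<\infty$. Writing $g(x+v)-g(x)-vg'(x)=\int_0^v(g'(x+u)-g'(x))du$ and applying Fubini's theorem, we get
\begin{equation}\label{tail}
\int_\R\big(g(x+v)-g(x)-vg'(x)\big)\,m(dv)=\int_\R\big(g'(x+u)-g'(x)\big)\,T_m(u)\,du .
\end{equation}
Items (a) and (b) below are versions of \cite[Propositions 2.1 and 2.2]{CNX}. Item (c) is the L\'evy--Khintchine formula for $Z$.

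\begin{prop}\label{op}
For $g$ as above and $x,y,\lambda\in\R$:
\begin{enumerate}
\item[(a)] $\LL g(x)=\int_\R(g'(x+u)-g'(x))\,T(u)\,du$;
\item[(b)] $|\LL g(y)-\LL g(0)|\leq c_\alpha(1+|y|)\|g''\|_\infty$, where $c_\alpha=2\int_\R\min(|u|,1)|T(u)|du<\infty$;
\item[(c)] $\LL e^{i\lambda\,\cdot}=-\psi(\lambda)\,e^{i\lambda\,\cdot}$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (a) is \eqref{tail} with $m=\nu$. Item (b) follows from (a), since
\[
|g'(y+u)-g'(y)-g'(u)+g'(0)|\leq2\|g''\|_\infty\min(|u|,|y|)\leq 2\|g''\|_\infty(1+|y|)\min(|u|,1).
\]
For (c), two integrations by parts give $\int_0^\infty(e^{-zv}-1+zv)v^{-1-\alpha}dv=\Gamma(-\alpha)z^\alpha$ for $z>0$, and hence for ${\rm Re}\,z\geq0$ by analyticity and continuity. The real part at $z=i$ shows that $d_\alpha\Gamma(-\alpha)=-1/\cos\frac{\pi\alpha}2$. The eigenvalue in (c) is therefore $-\big[\frac{1+\beta}2(-i\lambda)^\alpha+\frac{1-\beta}2(i\lambda)^\alpha\big]/\cos\frac{\pi\alpha}2=-\psi(\lambda)$.
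\end{proof}

\subsection{Trigonometric test functions}

Let $\mathcal T$ be the space of real-valued finite sums $h(x)=\sum_jc_je^{i\lambda_jx}$ with $\lambda_j\in\R$. For such an $h$ and $t\geq0$, set
\[
h_t(x)=\E[h(x+t^{1/\alpha}Z)]=\sum_jc_j\,e^{i\lambda_jx-t\psi(\lambda_j)} .
\]
Then $h_t\in\mathcal T$, and all derivatives of $(t,x)\mapsto h_t(x)$ are bounded. Using Proposition \ref{op}(c) term by term, we have
\begin{equation}\label{heat}
(h_s)_t=h_{s+t},\qquad \partial_th_t=\LL h_t=(\LL h)_t .
\end{equation}

\begin{lemma}\label{test}
Let $\mathcal T_1=\{h\in\mathcal T:\|h'\|_\infty\leq1\}$.
\begin{enumerate}
\item[(a)] For integrable $X$ and $Y$, one has $d_W(X,Y)=\sup_{h\in\mathcal T_1}|\E[h(X)]-\E[h(Y)]|$.
\item[(b)] One has $\kappa<\infty$. If $h\in\mathcal T_1$ and $t>0$, then $\|h_t'\|_\infty\leq1$ and $\|h_t''\|_\infty\leq\kappa t^{-1/\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
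(a) Let $f$ be $1$-Lipschitz, and let $\tau_M$ be the $4M$-periodic triangular wave equal to $x$ on $[-M,M]$. Then $f\circ\tau_M$ is periodic and $1$-Lipschitz, and $|f(x)-f(\tau_M(x))|\leq2|x|{\bf 1}_{\{|x|>M\}}$. The Fej\'er means of $f\circ\tau_M$ converge to it uniformly. They belong to $\mathcal T_1$, being averages of its translates. It remains to let $M\to\infty$.

(b) The function $\lambda e^{-\psi(\lambda)}$ and its derivative are square integrable. So $(1+|z|)p'(z)$ is square integrable by Plancherel's theorem, and $\kappa<\infty$ by the Cauchy--Schwarz inequality. The bound on $h_t'$ is clear. The bound on $h_t''$ follows from an integration by parts:
\[
h_t''(x)=\int_\R h''(x+t^{1/\alpha}z)p(z)dz=-t^{-1/\alpha}\int_\R h'(x+t^{1/\alpha}z)p'(z)dz.\qedhere
\]
\end{proof}

\subsection{Stein's equation and proof of Theorem \ref{thm1}}

Fix $h\in\mathcal T_1$ and choose $\phi$ with
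\[
\phi'(x)=\alpha\int_0^1h'_{1-r^\alpha}(rx)\,dr .
\]
By Lemma \ref{test}(b), $\|\phi'\|_\infty\leq\alpha$ and $\|\phi''\|_\infty\leq\alpha\kappa\int_0^1r(1-r^\alpha)^{-1/\alpha}dr=\eta_{\alpha,\beta}$. Proposition \ref{op}(a), Fubini's theorem and the homogeneity $T(u/r)=r^\alpha T(u)$ give
\[
\LL\phi(x)=\int_0^1\alpha r^{\alpha-1}(\LL h_{1-r^\alpha})(rx)\,dr .
\]
By \eqref{heat} and the chain rule,
\[
\frac x\alpha\phi'(x)-\LL\phi(x)=\int_0^1\frac{d}{dr}\big[h_{1-r^\alpha}(rx)\big]dr=h(x)-\E[h(Z)].
\]
Put $x=X$, take expectations and apply Lemma \ref{test}(a).\qed

\section{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}

\subsection{Exchanging one summand}

\begin{lemma}\label{one}
If $V$ is integrable with mean $\mu$ and $g\in\mathcal T$, then
\begin{align*}
\big|\E[g(V)]-\E[g(\mu+Z)]\big|\leq{}&\int_\R|g'(u)-g'(0)|\,|T_V(u)-T(u)|\,du\\
&+\|g''\|_\infty\Big(\frac{\mu^2}2+c_\alpha\big(1+|\mu|+\E|Z|\big)\Big).
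\end{align*}
\end{lemma}

\begin{proof}
Apply \eqref{tail} at $x=0$ to the law of $V$, and integrate \eqref{heat} over $t\in[0,1]$:
\begin{align*}
\E[g(V)]&=g(0)+\mu g'(0)+\int_\R(g'(u)-g'(0))\,T_V(u)\,du,\\
\E[g(\mu+Z)]&=g(\mu)+\int_0^1\E[\LL g(\mu+t^{1/\alpha}Z)]\,dt .
\end{align*}
By Proposition \ref{op}(a), the difference of these two quantities equals
\[
\int_\R(g'(u)-g'(0))(T_V-T)(u)\,du-\big[g(\mu)-g(0)-\mu g'(0)\big]-\int_0^1\E\big[\LL g(\mu+t^{1/\alpha}Z)-\LL g(0)\big]dt .
\]
Bound the second term by Taylor's formula and the third by Proposition \ref{op}(b).
\end{proof}

\subsection{Telescoping and proof of Theorem \ref{thm3}}

Let $W_j=\sum_{i=1}^j(V_i-\mu)$, with $W_0=0$. Fix $h\in\mathcal T_1$ and define $g\in\mathcal T$ by
\[
g(x)=\sum_{k=1}^n\E[h_k(W_{n-k}-\mu+x)].
\]
By independence and $(h_k)_1=h_{k+1}$,
\[
\E[g(V)]-\E[g(\mu+Z)]=\sum_{k=1}^n\Big(\E[h_k(W_{n-k+1})]-\E[h_{k+1}(W_{n-k})]\Big)=\E[h_1(W_n)]-h_{n+1}(0).
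\]
Since $h$ and $h_n$ are $1$-Lipschitz, $\|h_1-h\|_\infty$ and $\|h_{n+1}-h_n\|_\infty$ are at most $\E|Z|$. Also $h_n(0)=\E[h(n^{1/\alpha}Z)]$. Hence
\begin{equation}\label{tele}
\big|\E[h(W_n)]-\E[h(n^{1/\alpha}Z)]\big|\leq2\E|Z|+\big|\E[g(V)]-\E[g(\mu+Z)]\big| .
\end{equation}
Put $\rho=\max(2,\frac{\alpha\kappa}{\alpha-1})$. Lemma \ref{test}(b) gives $\|g'\|_\infty\leq n$ and $\|g''\|_\infty\leq\kappa\sum_{k=1}^nk^{-1/\alpha}\leq\rho\,n^{1-1/\alpha}$, so that
\[
|g'(u)-g'(0)|\leq\rho\,n^{1-1/\alpha}\min(|u|,n^{1/\alpha}).
\]
Insert these bounds in Lemma \ref{one}, take the supremum over $h\in\mathcal T_1$ in \eqref{tele}, and divide by $n^{1/\alpha}$. This proves the theorem with $C=2\E|Z|+\rho\big(1+c_\alpha(2+\E|Z|)\big)$.\qed

\subsection{Proof of Theorem \ref{thm2}}

Here $c$ denotes constants depending only on $\alpha,\beta,\gamma,A,K$. Apply Theorem \ref{thm3} to $V_i=X_i/\sigma$, and call $I_n$ the integral appearing there. Since $A\sigma^{-\alpha}=d_\alpha/(2\alpha)$, assumption \eqref{px} reads
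\begin{equation}\label{diff}
T_V(u)-T(u)=(\beta+\sgn u)\,\frac{\epsilon(\sigma u)}{|\sigma u|^\alpha}.
\end{equation}
We have $|T_V|\leq1$ everywhere, and $|T_V(u)|\leq c|u|^{-\alpha}$ for $|u|\geq1$ by \eqref{bound}. So $|\mu|\leq\int_\R|T_V|\leq c$, and
\[
d_W(S_n,Z)\leq c\,n^{1-2/\alpha}(1+I_n).
\]

To get \eqref{rate2}, bound $|T_V-T|$ by $1+|T|$ on $[-1,1]$, and by $c|u|^{-\alpha-\gamma}$ elsewhere. Then
\[
I_n\leq c+c\int_1^\infty\min(u,n^{1/\alpha})\,u^{-\alpha-\gamma}du .
\]
In the three cases of \eqref{rate2}, the right-hand side is at most $c$, $c\log n$ and $c\,n^{(2-\alpha-\gamma)/\alpha}$ respectively.

To get \eqref{rate1}, use \eqref{diff} with $x=\sigma u$ and split the integral at $|x|=b_n$:
\[
I_n\leq\frac2{\sigma^2}\int_{-b_n}^{b_n}\frac{|\epsilon(x)|}{|x|^{\alpha-1}}dx+\frac{4\,n^{2/\alpha-1}}{(\alpha-1)\sigma^\alpha}\sup_{|x|\geq b_n}|\epsilon(x)| .
\]
It remains to absorb the term $1$ in $1+I_n$. On a half-line where $1+\beta\sgn x\geq1$, \eqref{px} forces $A+\epsilon(x)\leq|x|^\alpha$. Thus $|\epsilon(x)|\geq A/2$ on that half-line whenever $|x|\leq(A/2)^{1/\alpha}$. As $b_n\geq\sigma$, the last integral is bounded below by a positive number depending only on $\alpha$ and $A$.\qed

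\begin{remark}\label{rem}
The statement of \cite[Theorem 1.4]{CNX} lists only $\alpha,\beta,\gamma$ as parameters of the constant. The constant produced by its proof also involves $A$ and $K$, and these cannot be dispensed with. Indeed, let $X_1$ be symmetric with $|X_1|=\max(M,\xi)$, where $\PP(\xi>x)=x^{-\alpha}$ for $x\geq1$. Then $A=\frac12$, and \eqref{bound} holds for every $\gamma$ with some $K$ depending on $M$. However, $d_W(S_n,Z)\geq\E|S_n|-\E|Z|\geq M/b_n-\E|Z|$ is unbounded in $M$. This settles the case $\gamma>0$. For $\gamma=0$, replacing $X_i$ by $\lambda X_i$ leaves $S_n$ unchanged, while the integral and the supremum in \eqref{rate1} are multiplied by $\lambda^2$ and $\lambda^\alpha$; now let $\lambda\to0$.
\end{remark}

\section{An example outside $\mathcal D_\alpha$: proof of \eqref{ex}}

Take $n$ so large that $a_n\geq e$; then $a_n^\alpha\geq n$. Apply Theorem \ref{thm3} to the symmetric variables $V_i=n^{1/\alpha}X_i/(\sigma a_n)$. After the substitution $u=n^{1/\alpha}v$, it bounds the distance in \eqref{ex} by
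\[
Cn^{1-2/\alpha}+2C\int_0^\infty\min(v,1)\,\big|n\PP(X_1>\sigma a_nv)-T(v)\big|\,dv .
\]
For $x\geq e$ we have $\PP(X_1>x)=\frac{e^\alpha}{2(1+\alpha)}(1+\alpha\log x)x^{-\alpha}$. Therefore, for $v\geq v_n:=e/(\sigma a_n)$,
\[
n\PP(X_1>\sigma a_nv)-T(v)=T(v)\,\frac{\alpha^{-1}+\log(\sigma v)}{\log a_n},
\]
and this range contributes $O(1/\log a_n)$. The range $v<v_n$ contributes at most a constant times $\int_0^{v_n}v\,(n+T(v))\,dv=O(a_n^{\alpha-2})$. Since $a_n\geq n^{1/\alpha}$, all terms are $O(1/\log n)$.\qed

\end{document}
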